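\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\Oh}{{\cal O}}
\newcommand{\tO}{\tilde{\cal O}}
\newcommand{\sch}[1]{\langle #1\rangle}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ext}{ext}

\title{Diameter computation within bounded clique-width graphs,\\ without an expression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ducoffe ({\it Algorithmica 2022}) proved that all the eccentricities of an $n$-vertex $m$-edge graph of clique-width at most $k$ can be computed in $2^{\Oh(k)}(n+m)^{1+\epsilon}$ time, for any $\epsilon>0$, provided that a $k$-expression is part of the input. Without an expression, the known subquadratic algorithms are at least doubly exponential in $k$. We remove this hypothesis. Given only the graph, our randomized algorithm computes all the eccentricities and the Wiener index in $\Oh(m)+2^{\Oh(k)}n^{1+\epsilon}$ time. For graphs of rank-width $r$ it runs in $\Oh(m)+2^{\Oh(r^2)}n^{1+\epsilon}$ time, where the previous dependency on $r$ was doubly exponential even with a decomposition at hand. Along the way, we obtain a randomized constant-factor approximation of rank-width in $\Oh(m)+2^{\Oh(r)}n\log^{\Oh(1)}n$ time. The fastest previous approximation with a singly exponential dependency on $r$ took $\Oh(8^rn^4)$ time.
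\end{abstract}

\section{Introduction}

The input graph $G=(V,E)$ is simple and unweighted, has $n\ge2$ vertices and $m$ edges, and is given by adjacency lists. It is assumed connected whenever we discuss distances. The {\em eccentricity} and the {\em total distance} of a vertex are the maximum and the sum of its distances to the other vertices. These values determine the diameter, the radius, the Wiener index and the median set. Breadth-first search yields all of them in $\Oh(nm)$ time.

Much better is possible when the graph decomposes along simple cuts. For treewidth $k$, the range searching method of Cabello and Knauer~\cite{CK09}, as developed in~\cite{AVW16,BHM20}, takes $2^{\Oh(k)}n^{1+\epsilon}$ time for any $\epsilon>0$. Ducoffe~\cite{Duc20} extended the method to {\em clique-width}, which is also bounded on many dense graphs. His bound, as stated in the published version~\cite{Duc22}, is $2^{\Oh(k)}(n+m)^{1+\epsilon}$ if a $k$-expression is given.

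This proviso is a serious one. No constant-factor approximation of clique-width is known, even in FPT time. The known approximations go through rank-width~\cite{OS06} and return an expression with $2^{\Theta(k)}$ labels, which puts a factor $2^{2^{\Theta(k)}}$ in Ducoffe's bound. Moreover, the approximation itself is costly. Oum's algorithm takes $\Oh(8^kn^4)$ time~\cite{Oum08}. The algorithms of Fomin and Korhonen~\cite{FK22} and of Korhonen and Soko\l owski~\cite{KS24} are quadratic and almost linear respectively, but they are at least doubly exponential in $k$. Recently, Bonnet et al.~\cite{BDP26} solved All-Pairs Shortest-Paths without any decomposition on classes that include those of bounded clique-width. Their running time is necessarily quadratic.

\paragraph{Results.} We show that the expression can be dispensed with.
\begin{enumerate}
\item Given only $G$, we compute all the eccentricities and total distances in $\Oh(m)+2^{\Oh(r+b)}n^{1+\epsilon}$ time, where $r$ and $b$ are the rank-width and the boolean-width of $G$ (Theorem~\ref{thm:main}). Both are at most the clique-width $k$. Hence the time is $\Oh(m)+2^{\Oh(k)}n^{1+\epsilon}$, and it is also $\Oh(m)+2^{\Oh(r^2)}n^{1+\epsilon}$ (Corollary~\ref{cor:main}). In particular, it is $\Oh(m)+n^{1+o(1)}$ for all graphs of clique-width $o(\log n)$.
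\item We compute a rank decomposition of width $\Oh(r)$ in $\Oh(m)+2^{\Oh(r)}n\log^{\Oh(1)}n$ time (Theorem~\ref{thm:rw}). To our knowledge, no previous approximation was both singly exponential in $r$ and faster than $n^4$, and none ran in $\Oh(m)+n\log^{\Oh(1)}n$ time for every fixed $r$.
\end{enumerate}
Our algorithms are Monte Carlo, whereas those of~\cite{Duc20,KS24} are deterministic.

We do not claim optimality. The matching lower bound of Coudert et al.~\cite{CDP19} assumes the Strong Exponential-Time Hypothesis, and refutations of the weaker Exponential-Time Hypothesis were announced in October 2026 (see~\cite{Fis26}). Still, by the reduction in~\cite{AVW16}, a $2^{o(k)}n^{2-\epsilon}$-time algorithm for sparse graphs would solve Orthogonal Vectors in logarithmic dimension in truly subquadratic time. As far as we know, that problem is open.

\paragraph{Overview of our techniques.}
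For the decomposition, we put indeterminates on the diagonal of the adjacency matrix. By a known rank formula~\cite{Mur00}, the Schur complement onto a set $Q$ then records the minimum rank of a cut extending each bipartition of $Q$. We show that a decomposition of the Schur complement can be lifted to the whole matrix by solving $\Oh(\log n)$ linear systems. This lets us build $G$ by local updates, as in~\cite{KS24}, but process them offline. Our divide-and-conquer over the updates follows Eppstein~\cite{Epp94}, and such recursions on Schur complements are familiar for Laplacians~\cite{DKP17}. After each lifting we reduce the width again, using the recursion of Oum and Seymour~\cite{OS06} with balanced cuts as in Reed's treewidth algorithm~\cite{Ree92}. We find these cuts by sampling, in the spirit of~\cite{FM06,Coh97}.

For the distances, the difficulty is that a cut of rank $w$ can have $2^w$ neighbourhood classes, so that the method of~\cite{Duc20} needs range queries in dimension $2^w$. We gather the classes in at most $w$ groups. The distances from a vertex to the classes then consist of one offset per group and a {\em pattern} of small corrections. Our main structural result is that only $2^{\Oh(w+b)}$ patterns occur. Its proof uses an optimal boolean decomposition, which the algorithm never sees. For each pattern, dimension $w$ suffices. Counting distance patterns is an idea we take from work on sparse graphs~\cite{LP19,KPPS25}.

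\paragraph{Notations.} We write $d(u,v)$ for the distance in $G$, and $d(u,S)=d(S,u)=\min_{v\in S}d(u,v)$, which is $+\infty$ if $S=\emptyset$. The neighbourhood of $v$ is $N(v)$, and $N(S)=\bigcup_{v\in S}N(v)$. For a matrix $M$, the submatrix with rows $S$ and columns $T$ is $M[S,T]$, and $M[S]=M[S,S]$. Logarithms are binary and the model is the word RAM. ``With high probability'' means with probability $1-n^{-c}$, for a constant $c$ of our choice.

\section{Width parameters and layouts}

A {\em layout} of a set $W$ is a rooted binary tree whose leaves are the elements of $W$. We write $V_t$ for the set of leaves below a node $t$, and $t',t''$ for the children of $t$. Its {\em restriction} to $Q\subseteq W$ is the layout formed by the nonempty sets $V_t\cap Q$. A layout is {\em shallow} if it has depth $\Oh(\log n)$.

\paragraph{Rank-width.} For a symmetric matrix $M$ indexed by $W$, let $\rho_M(X)=\rk M[X,W\setminus X]$. This function is invariant under complementation and submodular~\cite{OS06}. Therefore
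\[
\rho_M(X\cap Y)+\rho_M(X\cup Y)\le\rho_M(X)+\rho_M(Y),\qquad
\rho_M(X\setminus Y)+\rho_M(Y\setminus X)\le\rho_M(X)+\rho_M(Y).
\]
The {\em width} of a layout is $\max_t\rho_M(V_t)$, and the rank-width of $M$ is the least width of a layout. For $G$ we use its adjacency matrix over $\mathbb F_2$. We write $\rho$ for its cut function and $r$ for its rank-width.

\paragraph{Boolean-width and clique-width.} Let $\nu(X)$ be the number of distinct sets $N(Y)\setminus X$ with $Y\subseteq X$. It is known that $\nu(X)=\nu(V\setminus X)$. The boolean-width $b$ is the minimum, over all layouts, of $\max_t\log\nu(V_t)$. It satisfies $b=\Oh(r^2)$; see~\cite{BTV11} for both facts.

We need only one property of clique-width. The syntax tree of a $k$-expression yields a layout in which the vertices of each $V_t$ have at most $k$ distinct neighbourhoods outside $V_t$. Consequently $r\le k$ and $b\le k$.

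\begin{lemma}\label{lem:pieces}
Let $\emptyset\ne Z\subseteq V$. Then $V\setminus Z$ can be partitioned into at most $4|Z|$ sets $P$ with $\rho(P)\le2r$. It can also be partitioned into at most $4|Z|$ sets $P$ with $\nu(P)\le4^b$.
\end{lemma}
\begin{proof}
Take an optimal layout for the parameter in question. Mark the root, the leaves in $Z$, and their pairwise lowest common ancestors. At most $2|Z|$ nodes are marked. For each child $t$ of a marked node, let $P=V_t$ if the subtree of $t$ has no marked node. Otherwise let $P=V_t\setminus V_s$, where $s$ is the unique highest marked node of this subtree. The nonempty sets $P$ partition $V\setminus Z$.

We have $\rho(V_t\setminus V_s)\le\rho(V_t)+\rho(V_s)$. For $Y\subseteq P=V_t\setminus V_s$, the set $N(Y)\setminus P$ is the union of $N(Y)\setminus V_t$ and $N(Y)\cap V_s$. Thus $\nu(P)\le\nu(V_t)\,\nu(V\setminus V_s)$.
\end{proof}

\section{Approximating rank-width}\label{sec:rw}

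The fastest previous algorithm, for fixed rank-width, is the following.

\begin{theorem}[\cite{KS24}]
Given $G$ and $k$, one can find a layout of width at most $k$, or report that there is none, in $f(k)\,n\,2^{\sqrt{\log n}\log\log n}+\Oh(m)$ time, for some function $f$.
\end{theorem}

Here $f$ is at least doubly exponential. We lose a constant factor in the width, and we improve the dependency on both $k$ and $n$.

\begin{theorem}\label{thm:rw}
There is an algorithm that, given $G$, with high probability runs in $\Oh(m)+2^{\Oh(r)}n\log^{\Oh(1)}n$ time and returns a shallow layout of width at most $41(r+1)$. It also returns, for each node $t$, a set $R_t\subseteq V\setminus V_t$ indexing a column basis of the adjacency matrix between $V_t$ and $V\setminus V_t$.
\end{theorem}

In this section $k\ge1$ is an integer, eventually at most $r+1$, and $\tO$ hides a factor $(k\log n)^{\Oh(1)}$. We work over the field $K=\mathbb F_2(x_v:v\in V)$. For now we count an operation in $K$ as one step, and we assume that a random vector of a space avoids any given proper subspace. These two conventions are removed at the end of Sec.~\ref{sec:rwproof}.

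\subsection{Torsos}

For a graph $G'$ on $V$, let $M(G')$ be its adjacency matrix with $x_v$ in position $(v,v)$. Its principal submatrices are nonsingular, since each determinant contains the product of the diagonal entries as a monomial.

Let $M$ be symmetric and indexed by $W$, let $Q\subseteq W$ and $U=W\setminus Q$. If $M[U]$ is nonsingular, we define the Schur complement onto $Q$, and the extension of a vector $y\in K^Q$, by
\[
M\sch Q=M[Q]-M[Q,U]M[U]^{-1}M[U,Q],\qquad \ext(y)=-M[U]^{-1}M[U,Q]\,y .
\]
Block elimination gives, for all $S,T\subseteq Q$,
\begin{equation}\label{eq:schur}
\rk M\sch Q[S,T]=\rk M[S\cup U,T\cup U]-|U| .
\end{equation}
For $Q'\subseteq Q$ it also gives $M\sch Q\sch{Q'}=M\sch{Q'}$ and $M\sch Q[Q']=M[Q'\cup U]\sch{Q'}$.

A {\em torso} on $Q$ is a matrix of the form $M(G')[W]\sch Q$. By the above, torsos are nonsingular, and they are closed under principal submatrices and Schur complements. In a torso on $Q$, the indeterminate $x_v$ of a vertex $v\in Q$ occurs only once, as a summand of the entry $(v,v)$.

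For disjoint $S,T\subseteq W$, let $\kappa(S,T)$ be the minimum of $\rho_M(X)$ over $S\subseteq X\subseteq W\setminus T$. By submodularity, the {\em minimizers} $X$ are closed under union and intersection. We denote the least one by $\cl(S,T)$. The greatest one is $W\setminus\cl(T,S)$.

\begin{lemma}[{\cite[Sec.~4.2]{Mur00}}]\label{lem:mixed}
Let $B$ and $D$ have row set $R$ and column set $C$. Suppose that the nonzero entries of $D$ are algebraically independent over a field containing the entries of $B$. Then
\[
\rk(B+D)=\min\{\rk B[I,J]+|R\setminus I|+|C\setminus J| \;:\; I\subseteq R,\ J\subseteq C,\ D[I,J]=0\}.
\]
\end{lemma}

\begin{lemma}\label{lem:closure}
Let $M$ be a torso on $W$, let $(S,T,U)$ partition $W$, and let $Q=S\cup T$.
\begin{enumerate}
\item $\rk M\sch Q[S,T]=\kappa(S,T)$.
\item A vertex $u\in U$ belongs to $\cl(S,T)$ if and only if $\ext(y)_u\ne0$ for some $y$ in the kernel of $M\sch Q[T,S]$, padded with zeros on $T$.
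\end{enumerate}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:mixed} to $M[S\cup U,T\cup U]$, with $D$ holding the $x_u$ for $u\in U$. Then $D[I,J]=0$ means $I\cap J=\emptyset$. Enlarging $I$ or $J$ never increases the expression to be minimized. So we may assume that $(I,J)$ partitions $W$, with $S\subseteq I$ and $T\subseteq J$, and then the expression equals $\rho_M(I)+|U|$. Item~1 now follows from~\eqref{eq:schur}.

Let $M'=M[T\cup U,S\cup U]$, which has rank $\kappa(S,T)+|U|$. By the same computation, deleting the column $u$ leaves a matrix of rank $\kappa(S,T\cup\{u\})+|U|-1$. Now $u\in\cl(S,T)$ if and only if $\kappa(S,T\cup\{u\})>\kappa(S,T)$. This holds if and only if the deletion preserves the rank, that is, if and only if some vector of $\ker M'$ is nonzero at $u$. Finally, $\ker M'$ consists of the pairs $(y,\ext(y))$ with $y\in\ker M\sch Q[T,S]$.
\end{proof}

Item~1 implies $\rho_{M\sch Q}(X\cap Q)\le\rho_M(X)$. Hence, restricting a layout of $M$ to $Q$ gives a layout of no larger width for $M\sch Q$. The same is clearly true for $M[Q]$.

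\subsection{Compact forms}

A {\em compact form} of a torso $M$ consists of its diagonal, a shallow layout of width $\Oh(k)$, and a rank factorization of $M[V_{t'},V_{t''}]$ for each internal node $t$. An {\em oracle} for $M$ is a procedure that multiplies $M$ by a vector. The next lemma collects standard techniques for hierarchical matrices~\cite{Hac99,LLY11}.

\begin{lemma}\label{lem:compact}
Let $M$ be a torso on $W$.
\begin{enumerate}
\item Given a compact form, each of the following takes $\tO(|W|)$ time: computing a compact form of a principal submatrix; multiplying a vector by $M$, $M^{-1}$ or $M\sch Q$; computing $\ext(y)$; computing $\kappa(S,T)$ and $\cl(S,T)$ when $|T|=\Oh(k)$.
\item Given an oracle of cost $\tau\ge|W|$ and a set $X$ with $\rho_M(X)=\Oh(k)$, we can find the lexicographically first column basis of $M[X,W\setminus X]$ in $\tO(\tau)$ time.
\item Given such an oracle and a shallow layout of width $\Oh(k)$, we can compute a compact form in $\tO(\tau)$ time.
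\end{enumerate}
\end{lemma}
\begin{proof}
(1) We multiply by $M$ block by block. For a principal submatrix, we restrict the layout and the factors, and we restore full rank by Gaussian elimination.

Next, $M[V_t]$ differs from $M[V_{t'}]\oplus M[V_{t''}]$ by an explicit product of inner dimension $\Oh(k)$. By the Woodbury identity the same holds for their inverses, and the factors are obtained from $\Oh(k)$ multiplications by $M[V_{t'}]^{-1}$ and $M[V_{t''}]^{-1}$. We compute these factors bottom-up. Since the layout is shallow, this takes $\tO(|V_t|)$ time at $t$, as does a multiplication by $M[V_t]^{-1}$. Applying this to $M[U]$ handles $M\sch Q$ and $\ext$.

Finally, for $Q=S\cup T$, we obtain the matrix $M\sch Q[T,S]$ from $|T|$ multiplications. We compute its rank, draw a random vector of its kernel, and apply Lemma~\ref{lem:closure}.

(2) Multiply $M$ by $\Oh(k)$ random vectors supported on $X$, and keep the coordinates in $W\setminus X$. The results span the column space of $M[W\setminus X,X]$. So the matrix they form has the same dependencies among its rows as $M[X,W\setminus X]$ has among its columns.

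(3) We proceed top-down. Subtracting the blocks stored at depth less than $i$ gives an oracle for a block-diagonal matrix. One call to it multiplies each $M[V_t]$, for $t$ of depth $i$, by a vector of our choice. As in (2), $\Oh(k)$ calls give a matrix $L_t$ whose columns are a basis of the column space of $M[V_{t'},V_{t''}]$, for all these $t$ at once. Choose a set $I$ of rows on which $L_t$ is invertible. Then $\Oh(k)$ more calls give $M[I,V_{t''}]$, and the second factor is $L_t[I,\cdot]^{-1}M[I,V_{t''}]$. Once all the blocks are known, one last call gives the diagonal.
\end{proof}

\subsection{Reducing the width}

\begin{lemma}\label{lem:balanced}
Let $M$ be a torso on $W$ of rank-width at most $k$, given in compact form, and let $Z\subseteq W$ with $|Z|\ge2$. In $2^{\Oh(k)}\tO(|W|)$ time we can find, with high probability, a set $X$ such that $\rho_M(X)\le k$ and $|Z|/20\le|X\cap Z|\le19|Z|/20$.
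\end{lemma}
\begin{proof}
Let $\mu(X)=|X\cap Z|/|Z|$. For disjoint $S,T$, call two vertices equivalent if no minimizer for $(S,T)$ separates them. We say that $(S,T)$ is {\em good} if every equivalence class has measure at most $3/4$.

\smallskip\noindent{\it Searching from a good pair.}
Let $(S,T)$ be good, with $|S|,|T|\le k+1$, and let $X_0$ and $X_1$ be the least and greatest minimizers. The sets $X_0$ and $W\setminus X_1$ each lie in one class. So does the difference of two consecutive sets $X\subset X'$ in a maximal chain of minimizers: if a minimizer $Y$ split it, then $X\cup(Y\cap X')$ would lie strictly in between. Hence some minimizer $X^*$ satisfies $1/20\le\mu(X^*)\le16/20$.

For $v\in X_1$, let $D_v$ be the least minimizer containing $v$. Every $z\in X_0$ belongs to $D_v$. A vertex $z\notin X_0$ belongs to $D_v$ if and only if $v\in\cl(T\cup\{z\},S)$. Thus a single closure tells, for all $v$, whether $z\in D_v$. By Hoeffding's inequality, $\Oh(\log n)$ random vertices $z\in Z$ give estimates of all the $\mu(D_v)$ to within $1/20$.

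Let $v_1,\ldots,v_q$ be the vertices with an estimate of at most $17/20$. They include all the vertices of $X^*$, and $\mu(D_{v_i})\le18/20$ for every $i$. The sets
\[
\cl(S\cup\{v_1,\ldots,v_i\},T)=X_0\cup D_{v_1}\cup\dots\cup D_{v_i},\qquad 0\le i\le q,
\]
form an increasing sequence of minimizers, and the last one contains $X^*$. The first one of measure at least $1/20$ has measure at most $19/20$. We find it by binary search. In total we used $\Oh(\log n)$ closures, so the search takes $\tO(|W|)$ time.

\smallskip\noindent{\it Finding a good pair.}
A trial starts with $S=T=\emptyset$ and has $k+1$ rounds. In a round we run the above search, and we stop if it yields a set as required. Otherwise we add a random vertex of $Z$ to $S$, and an independent one to $T$. The trial is abandoned if $S$ meets $T$ or if $\kappa(S,T)>k$.

In an optimal layout, a lowest node with $\mu(V_t)\ge1/3$ gives a set $A=V_t$ with $\rho_M(A)\le k$ and $1/3\le\mu(A)\le2/3$. Suppose that $S\subseteq A\subseteq W\setminus T$, so that $\kappa(S,T)\le k$. If $(S,T)$ is not good, then some class $C$ has $\mu(C\cap A)\ge1/12$ and $\mu(C\setminus A)\ge1/12$. With probability at least $1/144$, the new vertices of $S$ and $T$ fall in $C\cap A$ and $C\setminus A$ respectively. In that case the inclusions persist. Also $\kappa(S,T)$ increases, because no former minimizer separates the two vertices. This can happen at most $k$ times. So a trial reaches a good pair with probability at least $144^{-k}$, and $\Oh(144^k\log n)$ trials suffice.
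\end{proof}

\begin{lemma}\label{lem:reduce}
Let $M$ be a torso on $W$ of rank-width at most $k$, given in compact form. In $2^{\Oh(k)}\tO(|W|)$ time we can find, with high probability, a layout of width at most $41k$ and depth at most $c_0\log n$, together with a column basis of each $M[V_t,W\setminus V_t]$. Here $c_0$ is an absolute constant.
\end{lemma}
\begin{proof}
We build the layout top-down. At a node with leaf set $Y$, we maintain a column basis $R$ of $M[Y,W\setminus Y]$ with $|R|<41k$, and a compact form of $M'=M[Y\cup R]$. Initially $Y=W$ and $R=\emptyset$. Since $R$ is a basis, $\rho_{M'}$ and $\rho_M$ agree on the subsets of $Y$.

If $|Y|\ge2$, we apply Lemma~\ref{lem:balanced} to $M'$, with $Z=Y$ if $|R|<40k$, and with $Z=R$ otherwise. Let $X$ be the result. The children are $Y\cap X$ and $Y\setminus X$, and they satisfy
\[
\rho_M(Y\cap X)\le k+|R\cap X|,\qquad\rho_M(Y\setminus X)\le k+|R\setminus X| .
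\]
If $Z=Y$, then both ranks are less than $41k$, and each child has at most $19|Y|/20$ vertices. If $Z=R$, then both ranks are at most $k+19|R|/20\le|R|-k<40k$. In this case neither child equals $Y$, whose rank is $|R|$, and the next step is of the first kind. The bounds on the width and the depth follow.

The bases and compact forms of the children are computed within $M'$ by Lemma~\ref{lem:compact}. The matrices $M'$ on one level have total order $\Oh(k|W|)$, which gives the running time.
\end{proof}

\subsection{Lifting a layout}

\begin{lemma}\label{lem:lift}
Let $M$ be a torso on $W$, let $\emptyset\ne Q\subseteq W$ and $U=W\setminus Q$. Suppose that we have an oracle of cost $\tau\ge|W|$ for $M$, and compact forms of $M\sch Q$ and $M[U]$ of width at most $w$, where $1\le w=\Oh(k)$. Then we can compute a shallow layout of $M$ of width at most $4w$ in $\tO(\tau)$ time.
\end{lemma}
\begin{proof}
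Write $Q_t$ for the leaf sets in the layout of $M\sch Q$. Let $Y_t=\cl(Q_t,Q\setminus Q_t)$, except that $Y_t=W$ at the root. By Lemma~\ref{lem:closure} we have $\rho_M(Y_t)\le w$.

We claim that these sets are nested like the layout. For a child $s$ of $t$, the sets $Y_s\cap Y_t$ and $Y_s\cup Y_t$ meet $Q$ in $Q_s$ and $Q_t$ respectively. By submodularity both are minimizers, and so $Y_s\subseteq Y_t$. Likewise, $Y_{t'}\setminus Y_{t''}$ and $Y_{t''}\setminus Y_{t'}$ meet $Q$ in $Q_{t'}$ and $Q_{t''}$. By the second inequality of Sec.~2 both are minimizers, and so $Y_{t'}\cap Y_{t''}=\emptyset$.

We now compute the sets $Y_t$. The rows of $M\sch Q[Q\setminus Q_t,Q_t]$ split into one block per proper ancestor of $t$, and each block is obtained by selecting columns of a stored block or of its transpose. The stored factors thus describe its kernel by $\Oh(k\log n)$ equations. So we can draw a random kernel vector $y_t$ in $\tO(|Q_t|)$ time. By Lemma~\ref{lem:closure}, the support of $\ext(y_t)$ is $Y_t\cap U$.

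These supports are disjoint for the nodes of a given depth. For each depth, we extend the sum of the $y_t$ over all first children, and the sum over all second children. Each extension costs one oracle call and one multiplication by $M[U]^{-1}$. Going down the layout, the two supports tell whether a vertex of $Y_t\cap U$ belongs to $Y_{t'}$, to $Y_{t''}$, or to neither.

Let $B_t=Y_t\setminus(Y_{t'}\cup Y_{t''})$ if $t$ is internal, and $B_t=Y_t\setminus Q_t$ if $t$ is a leaf. These sets partition $U$, and $\rho_M(B_t)\le3w$. In the new layout, we split $Y_t$ into $B_t$ and $Y_t\setminus B_t$. If $t$ is internal, we split the latter set, which has rank at most $2w$, into $Y_{t'}$ and $Y_{t''}$. We decompose $B_t$ by restricting the layout of $M[U]$. Empty parts are omitted. A set $X\subseteq B_t$ of the restricted layout satisfies
\[
\rho_M(X)\le\rk M[X,B_t\setminus X]+\rho_M(B_t)\le4w .
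\]
The new layout is shallow, and all the restrictions together take $\Oh(|W|\log n)$ time.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rw}}\label{sec:rwproof}

We build $G$ by two kinds of {\em updates}, each involving two vertices $u,v$. A {\em flip} changes the adjacency of $u$ and $v$. A {\em copy} gives the neighbourhood of $u$ to an isolated vertex $v$. Similar sequences, based on near-twins, appear in~\cite{KS24,BDP26}. We include a proof in order to have explicit bounds.

\begin{lemma}\label{lem:updates}
In $\Oh(n+m)$ time we can find a sequence of $\ell$ updates that builds $G$ from the edgeless graph on $V$, such that all the intermediate graphs have rank-width at most $r+1$. With high probability, $\ell=\Oh(4^rn\log^2n)$.
\end{lemma}
\begin{proof}
Permute the columns of the adjacency matrix at random, and sort the rows lexicographically by partition refinement. Let $v_1,\ldots,v_n$ be the resulting order. For $i=2,\ldots,n$, copy $v_{i-1}$ to $v_i$, and then correct by flips the adjacencies between $v_i$ and $v_1,\ldots,v_{i-1}$. This takes at most $2+h_i$ updates, where $h_i=|N(v_{i-1})\triangle N(v_i)|$. All of this takes linear time. Each intermediate graph is obtained from $G$ by isolating some vertices and changing the neighbourhood of one more vertex. So the rank of each cut grows by at most one.

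Two rows at Hamming distance $h$ agree on the first $p-1$ columns with probability at most $e^{-(p-1)h/n}$. Thus, with high probability, any two rows that first differ in column $p$ are at distance $\Oh(n\log n/p)$. By Lemma~\ref{lem:pieces}, the rows have at most $p+4p\cdot4^r$ distinct prefixes of length $p$. So only $\Oh(4^rp)$ consecutive pairs of rows differ within the first $p$ columns. Grouping the pairs by $\lfloor\log p\rfloor$, where $p$ is the column of their first difference, we get $\sum_ih_i=\Oh(4^rn\log^2n)$.
\end{proof}

\paragraph{The algorithm.}
Let $G_0,\ldots,G_\ell=G$ be the graphs of Lemma~\ref{lem:updates}, and let $M_h=M(G_h)$. Assume first that $k\ge r+1$. We have
\[
M_h=E_hM_{h-1}E_h^{\top}+F_h,
\]
where $E_h-I$ and $F_h$ vanish outside the $2\times2$ block of the two vertices $u,v$ of the update. Indeed, for a flip we take $E_h=I$ and $F_h=e_ue_v^\top+e_ve_u^\top$. For a copy we take $E_h=I+e_ve_u^\top$ and $F_h=x_u(e_ue_v^\top+e_ve_u^\top+e_ve_v^\top)$.

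If $u,v\in W$, then the update leaves $M_{h-1}[V\setminus W]$ unchanged, and it multiplies $M_{h-1}[W,V\setminus W]$ on the left by $E_h[W]$. Therefore
\begin{equation}\label{eq:update}
M_h\sch W=E_h[W]\;M_{h-1}\sch W\;E_h[W]^\top+F_h[W].
\end{equation}

We define a recursive procedure $\textsc{Advance}(i,j,W)$. The set $W$ contains the set $Q$ of all the vertices involved in the updates $i+1,\ldots,j$. The input is a compact form of $M_i\sch W$, and the output is a compact form of $M_j\sch W$. Both have width at most $41k$ and depth at most $c_0\log n$.
\begin{enumerate}
\item We set up an oracle for $M_j\sch W$, using~\eqref{eq:update}. Given $y_j$, it computes $y_{h-1}=E_h[W]^\top y_h$ for $h=j,\ldots,i+1$. It then computes $z_i=M_i\sch Wy_i$, and $z_h=E_h[W]z_{h-1}+F_h[W]y_h$ for $h=i+1,\ldots,j$. It returns $z_j$. Each step reads and writes only two coordinates, so the cost is $\tO(|W|+j-i)$.
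\item We restrict the input layout to $Q$, and we compute a compact form of $M_i\sch Q$ by Lemma~\ref{lem:compact}.
\item We compute a compact form of $M_j\sch Q$. If $j=i+1$, then $|Q|=2$ and we apply~\eqref{eq:update} directly. Otherwise we call $\textsc{Advance}(i,h,Q)$ and then $\textsc{Advance}(h,j,Q)$, where $h=\lfloor(i+j)/2\rfloor$.
\item We apply Lemma~\ref{lem:lift} to $M_j\sch W$ and $Q$. By~\eqref{eq:update} we have $M_j\sch W[W\setminus Q]=M_i\sch W[W\setminus Q]$, so a compact form of this submatrix is available from the input.
\item Using the oracle, we turn the lifted layout into a compact form of $M_j\sch W$. We apply Lemma~\ref{lem:reduce}, and we turn its layout into the compact form to be returned.
\end{enumerate}
We call $\textsc{Advance}(0,\ell,V)$ on the diagonal matrix $M_0$, with any balanced layout.

\paragraph{Correctness.}
Every torso that occurs has rank-width at most $k$, by Lemma~\ref{lem:updates} and the remark following Lemma~\ref{lem:closure}. The bounds of Lemma~\ref{lem:reduce} do not depend on the constants of its input, so neither the width nor the depth accumulates. The last use of that lemma gives a layout of $M(G)$ and the sets $R_t$. The cuts of $M(G)$ are $0/1$ matrices, whose ranks over $K$ and over $\mathbb F_2$ coincide.

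As $r$ is unknown, we try $k=1,2,\ldots$ with the same update sequence, and we discard a value of $k$ as soon as Lemma~\ref{lem:balanced} fails to produce a set. The assumption $k\ge r+1$ serves only to guarantee that such sets are found, and every set found is checked. So a completed run is correct for any $k$. With high probability we stop at some $k\le r+1$.

\paragraph{Complexity analysis.}
Excluding the recursion, a call takes $2^{\Oh(k)}\tO(|W|+j-i)$ time. In every call but the first, $|W|=\Oh(j-i)$. The recursion has depth $\Oh(\log n)$, so the total is $2^{\Oh(k)}\tO(n+\ell)$. Summing over $k\le r+1$ gives the claimed bound.

\paragraph{Implementation over a finite field.}
Let $\mathbb F$ be a field of characteristic two with $(2^kn)^{c}$ elements or more, for a large constant $c$, chosen so that an operation takes $\tO(1)$ time. We replace each $x_v$ by an independent random element of $\mathbb F$, and we draw all random vectors over $\mathbb F$. The linear algebra above works over any field, provided that the principal submatrices being inverted are nonsingular. A random vector lies in a given proper subspace with probability at most $1/|\mathbb F|$.

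It remains to address the fact that the layouts are chosen adaptively. The linear algebra affects the sets and layouts that we construct only through ranks, lexicographically first bases, and supports of kernels. Each of these is determined by polynomially many ranks of submatrices of torsos. The same is true of the nonsingularity conditions. By~\eqref{eq:schur}, these are ranks of submatrices of the $M_h$, up to known additive terms.

Fix the update sequence and the coins used to sample vertices, and consider the error-free run over $K$. This run does not depend on the substitution, and it involves $2^{\Oh(k)}n^{\Oh(1)}$ such ranks. Each rank is witnessed by a nonzero minor of some $M_h$, of degree at most $n$. By the Schwartz--Zippel lemma, with high probability none of these minors vanishes under the substitution. Since a substitution cannot increase a rank, all these ranks are then preserved. By induction on the steps, and a union bound over the random vectors, the run over $\mathbb F$ constructs the same sets and layouts as the run over $K$ with high probability. This proves Theorem~\ref{thm:rw}.\qed

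\section{Eccentricities and total distances}

We can now state our main result.

\begin{theorem}\label{thm:main}
Let $G$ be connected, of rank-width $r$ and boolean-width $b$, and let $w=41(r+1)$. Given only $G$, we can compute all the eccentricities and all the total distances, with high probability, in time
\[
\Oh(m)+2^{\Oh(r+b)}\binom{w+\lceil\log n\rceil}{w}\,n\log^{\Oh(1)}n .
\]
\end{theorem}

For every fixed $\epsilon>0$, the binomial coefficient is at most $2^{\Oh(w)}n^{\epsilon}$~\cite{BHM20}, where the hidden constant depends on $\epsilon$. It is also at most $(1+\lceil\log n\rceil)^w$, and it is $n^{o(1)}$ when $w=o(\log n)$. With the inequalities of Sec.~2, we obtain:

\begin{corollary}\label{cor:main}
Fix $\epsilon>0$. Without any decomposition being given, all the eccentricities and total distances of a connected graph can be computed, with high probability:
\begin{enumerate}
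\item in $\Oh(m)+2^{\Oh(k)}n^{1+\epsilon}$ time, and in $\Oh(m)+n\log^{\Oh(k)}n$ time, for clique-width $k$;
\item in $\Oh(m)+n^{1+o(1)}$ time, for clique-width $o(\log n)$;
\item in $\Oh(m)+2^{\Oh(r^2)}n^{1+\epsilon}$ time, for rank-width $r$.
\end{enumerate}
\end{corollary}

From now on we fix the layout of Theorem~\ref{thm:rw}. The rest of the algorithm is deterministic.

\subsection{Distances to neighbourhood classes}

The {\em inner classes} of a node $t$ partition $V_t$ according to the neighbourhoods outside $V_t$. Its {\em outer classes} partition $V\setminus V_t$ according to the neighbourhoods in $V_t$. There are at most $2^w$ classes of each kind. The next lemma uses a compressed digraph, in the manner of~\cite{BMT24}.

\begin{lemma}\label{lem:oracle}
In $\Oh(m)+2^{\Oh(w)}n\log^{\Oh(1)}n$ time, we can find a representative of every class of every node, and build a structure that returns $d(u,C)$ in $2^{\Oh(w)}\log n$ time, for any vertex $u$ and any such class $C$.
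\end{lemma}
\begin{proof}
After bucket-sorting the adjacency lists, an adjacency test takes $\Oh(\log n)$ time. The inner class of a vertex of $V_t$ is determined by its neighbours in $R_t$. The outer class of any other vertex is determined by its neighbours among the inner representatives.

Each inner class of an internal node $t$ is a union of inner classes of $t'$ and $t''$. Each outer class of $t'$ is a union of outer classes of $t$ and inner classes of $t''$, and symmetrically for $t''$. So we can compute the inner representatives bottom-up, and then the outer ones top-down, along with all these inclusions.

Define a digraph $H$ with one element $(t,C)$ for each class $C$ of each node $t$. Each of the above inclusions gives an arc of length $0$ from the part to the union. We identify a vertex $v$ with the element $(v,\{v\})$ of its leaf, and we add an arc of length $1$ from $(v,N(v))$ to $v$. The vertices that reach $(t,C)$ by arcs of length $0$ are exactly those of $C$. It follows that $d_H(u,v)=d(u,v)$ and $d_H(u,(t,C))=d(u,C)$.

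Let $H_t$ be induced by the elements of the nodes in the subtree of $t$, and let $S_t$ consist of the elements of $t$ and of its children. Consider a path of $H$, and the lowest $t$ such that $H_t$ contains it. This path meets $S_t$, because no arc joins $H_{t'}\setminus S_t$ and $H_{t''}\setminus S_t$. Hence
\[
d_H(p,q)=\min\{d_{H_t}(p,s)+d_{H_t}(s,q)\;:\;p,q\in H_t,\ s\in S_t\}.
\]
We precompute the distances in $H_t$ from and to each $s\in S_t$, by Dijkstra's algorithm. Since $H_t$ has size $2^{\Oh(w)}|V_t|$ and the layout is shallow, both time bounds follow.
\end{proof}

\subsection{Counting distance patterns}

Let $P'\subseteq P\subseteq V$, and let $Y\subseteq V\setminus P$ be a set of vertices that all have a neighbour in $P'$. A {\em grouping} of $Y$ for $P'$ is obtained as follows. Choose a maximal set of {\em centres} in $Y$ whose neighbourhoods in $P'$ are pairwise disjoint. Then assign each $y\in Y$ to a centre $\hat y$ with which it has a common neighbour in $P'$. A {\em group} consists of the vertices with the same centre.

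\begin{lemma}\label{lem:group}
For $u\in V$ and $y\in Y$, let $\varphi_u(y)=d(u,N(y)\cap P')$. Then:
\begin{enumerate}
\item there are at most $\min\{\rho(P),\log\nu(P)\}$ groups;
\item $|\varphi_u(y)-\varphi_u(\hat y)|\le2$;
\item as $u$ ranges over $V$, there are at most $\nu(P)^5$ distinct functions $y\mapsto\varphi_u(y)-\varphi_u(\hat y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choosing one neighbour in $P'$ for each centre gives an identity submatrix of the cut. This proves item~1. A common neighbour of $y$ and $\hat y$ in $P'$ is within distance two of every neighbour of $y$ or $\hat y$. This proves item~2.

For $i\in\mathbb Z_5$, let $P_i=\{x\in P':d(u,x)\equiv i \pmod 5\}$. There are at most $\nu(P)^5$ possibilities for the five sets $N(P_i)\setminus P$. These sets determine, for each $y$, which residues occur among the distances from $u$ to the vertices of $N(y)\cap P'$. Those distances lie between $\varphi_u(y)$ and $\varphi_u(y)+2$. So $\varphi_u(y)\bmod5$ is the only residue $i$ that occurs while $i-1$ and $i-2$ do not. By item~2, the values modulo $5$ determine the differences in item~3.
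\end{proof}

Item~3 is not sufficient for the cuts of our own layout, since for them we only know that $\log\nu=\Oh(w^2)$. We will apply it to the cuts of an optimal boolean layout instead, and transfer the bound with the next lemma. The use of degree sequences in its proof comes from the theory of triangulations of products of simplices~\cite{Pos09}.

\begin{lemma}\label{lem:slack}
Fix an integer matrix $(\Delta_{ij})$ with $p\ge1$ rows and $c\ge1$ columns. Consider all the nonnegative matrices of the form $\sigma_{ij}=\xi_i+\Delta_{ij}-\alpha_j$, with $\xi\in\mathbb Z^p$ and $\alpha\in\mathbb Z^c$. They have at most $2^{13(p+c)}$ distinct truncations $(\min\{\sigma_{ij},5\})$.
\end{lemma}
\begin{proof}
Consider the bipartite graph on the rows and columns whose edges are the pairs with $\sigma_{ij}\le5$. Suppose that it is disconnected, and take one of its components. Adding the same integer to all the $\xi_i$ and $\alpha_j$ of this component changes only the entries between the component and the rest, which are all at least $6$. We choose a sign for which some entry decreases, and we shift until an entry first reaches $5$. The truncation is unchanged, and there are fewer components.

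So every truncation is realized by some $\sigma$ whose graph has a spanning tree $F$. This tree has $e=p+c-1$ edges, and there are at most $4^e$ possibilities for its vector of degrees.

For each degree vector that occurs, fix one such pair $(\sigma',F')$. Let $(\sigma,F)$ be any pair with the same degree vector. Each entry of $\sigma-\sigma'$ is the sum of a term depending on its row and a term depending on its column. Hence $\sigma-\sigma'$ has the same sum over $F$ as over $F'$, and
\[
\sum_{F'}\sigma=\sum_F\sigma+\sum_{F'}\sigma'-\sum_F\sigma'\le10e .
\]
This leaves at most $\binom{11e}{e}\le2^{11e}$ possibilities for the values of $\sigma$ on $F'$. As $F'$ is a spanning tree, these values determine $\sigma$.
\end{proof}

Now let $A=V_s$, for a node $s$ other than the root. Let $Y$ consist of the representatives of the outer classes of $s$ that have a neighbour in $A$. Then $1\le|Y|\le2^w$. Fix a grouping $Y_1,\ldots,Y_c$ of $Y$ for $A$. By Lemma~\ref{lem:group} with $P=P'=A$, we have $c\le w$. For $u\in A$ and $y\in Y_j$, define
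\[
g_u(y)=d(u,N(y)\cap A),\qquad\alpha_j(u)=\min_{z\in Y_j}g_u(z),\qquad\pi_u(y)=g_u(y)-\alpha_j(u).
\]
We call $\pi_u$ the {\em pattern} of $u$. By Lemma~\ref{lem:group}, it takes values in $\{0,\ldots,4\}$.

\begin{lemma}\label{lem:patterns}
The vertices of $A$ have at most $2^{\Oh(w+b)}$ distinct patterns.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:pieces}, $V\setminus Y$ is partitioned into at most $4\cdot2^w$ sets $P$ with $\nu(P)\le4^b$. Fix one of them, and let $u\in P\cap A$ and $y\in Y$. A shortest path from $u$ to $N(y)\cap A$ either ends in $P$, or it ends outside $P$ and so uses an edge that leaves $P$. Therefore
\begin{equation}\label{eq:piece}
g_u(y)=\min\Big\{d(u,N(y)\cap A\cap P),\ \ \min_{z\notin P}\big[\,d(u,N(z)\cap P)+1+d(z,(N(y)\cap A)\setminus P)\,\big]\Big\}.
\end{equation}

We apply Lemma~\ref{lem:group} twice, with $P'=A\cap P$ and with $P'=P$. In each case we group all the vertices outside $P$ that have a neighbour in $P'$. The two groupings have $p\le4b$ centres in total. Let $\xi_1(u),\ldots,\xi_p(u)$ be the values of the two functions $\varphi_u$ at their respective centres. Call the {\em type} of $u$ the pair of functions in item~3 of that lemma. There are at most $\nu(P)^{10}\le2^{20b}$ types.

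Fix a type. Each finite term of~\eqref{eq:piece} is then equal to some $\xi_i(u)$ plus an integer that does not depend on $u$. Collecting the terms with the same $i$, we get functions $D_i:Y\to\mathbb Z$, independent of $u$, such that
\[
g_u(y)=\min_{1\le i\le p}\big(\xi_i(u)+D_i(y)\big).
\]
If there is no term for $i$, we may set $D_i(y)=n$, since $\xi_i(u)\ge0$ and $g_u(y)<n$.

Let $\Delta_{ij}=\min_{y\in Y_j}D_i(y)$. Then $\alpha_j(u)=\min_i(\xi_i(u)+\Delta_{ij})$, and so $\sigma_{ij}=\xi_i(u)+\Delta_{ij}-\alpha_j(u)$ is nonnegative. For $y\in Y_j$ we have
\[
\pi_u(y)=\min_i\big(\sigma_{ij}+D_i(y)-\Delta_{ij}\big).
\]
Since $D_i(y)-\Delta_{ij}\ge0$ and $\pi_u(y)\le4$, this minimum does not change if we replace $\sigma_{ij}$ by $\min\{\sigma_{ij},5\}$. By Lemma~\ref{lem:slack}, there are at most $2^{13(4b+w)}$ patterns for each set $P$ and each type.
\end{proof}

\subsection{Proof of the main result}

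We use range trees in the following form. Let $B(n,w)=\binom{w+\lceil\log n\rceil}{w}$.

\begin{lemma}[\cite{BHM20}]\label{lem:range}
Consider $q\le n$ points in dimension at most $w$, each with an integer value of $\Oh(\log n)$ bits. After a preprocessing in $q\,2^{\Oh(w)}B(n,w)\log^{\Oh(1)}n$ time, we can compute the number of points in any axis-parallel box, and the sum and maximum of their values, in $2^{\Oh(w)}B(n,w)\log^{\Oh(1)}n$ time.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
{\bf The algorithm.} We apply Theorem~\ref{thm:rw} and Lemma~\ref{lem:oracle}. For each non-root node $s$, with sibling $s^*$, we compute for every $v\in V_{s^*}$ the maximum and the sum of $d(u,v)$ over $u\in A=V_s$, as follows.

We first compute the set $Y$ and its grouping. Two vertices of $Y$ have a common neighbour in $A$ if and only if they have one among the inner representatives, so this takes $2^{\Oh(w)}\log n$ time. Each set $N(y)\cap A$ is a union of inner classes. Thus Lemma~\ref{lem:oracle} gives all the values $g_u(y)$, and we sort the vertices of $A$ by pattern. It also gives $d(C_y,v)$ for all $v\in V_{s^*}$, where $C_y$ is the outer class of $y$.

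For each pattern $\pi$ that occurs, let $A_\pi$ be the set of vertices of $A$ with this pattern. For $v\in V_{s^*}$ and $1\le j\le c$, we compute
\[
\beta_j(v)=\min_{y\in Y_j}\big(\pi(y)+1+d(C_y,v)\big).
\]
For each $j$, we build the structure of Lemma~\ref{lem:range} on the points $(\alpha_j(u)-\alpha_i(u))_{i\ne j}$, for $u\in A_\pi$, with values $\alpha_j(u)$. For each $v$, we query it with the box defined by
\[
\alpha_j(u)-\alpha_i(u)<\beta_i(v)-\beta_j(v)\quad(i<j),\qquad
\alpha_j(u)-\alpha_i(u)\le\beta_i(v)-\beta_j(v)\quad(i>j).
\]
If the box is nonempty, we add $\beta_j(v)$ to the maximum, and we add $\beta_j(v)$ times the number of points to the sum. Finally, we combine the answers for $v$ over all $j$, $\pi$ and $s$.

\paragraph{Correctness.}
There is a complete join between $N(y)\cap A$ and $C_y$, and these joins cover all the edges that leave $A$. Hence, as in~\cite{Duc20}, for $u\in A_\pi$ and $v\notin A$,
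\[
d(u,v)=\min_{y\in Y}\big(g_u(y)+1+d(C_y,v)\big)=\min_{1\le j\le c}\big(\alpha_j(u)+\beta_j(v)\big).
\]
The $j$-th box selects exactly the vertices $u$ for which $j$ is the first index attaining this minimum; this is the device of Cabello and Knauer~\cite{CK09}. So each $u\in A$ is counted once, with its correct distance to $v$. For a fixed $v$, the sets $V_s$ with $v\in V_{s^*}$ partition $V\setminus\{v\}$. We thus obtain the eccentricity and the total distance of $v$.

\paragraph{Complexity analysis.}
Let $t$ be the parent of $s$. By Lemma~\ref{lem:range}, one pattern takes $2^{\Oh(w)}|V_t|\,B(n,w)\log^{\Oh(1)}n$ time. By Lemma~\ref{lem:patterns}, there are $2^{\Oh(w+b)}$ patterns. The layout is shallow, so $\sum_t|V_t|=\Oh(n\log n)$. Since $w=\Oh(r)$, adding the time for Theorem~\ref{thm:rw} and Lemma~\ref{lem:oracle} gives the stated bound.
\end{proof}

\section{Open problems}

Randomness is used only in Theorem~\ref{thm:rw}, and we do not know how to avoid it there without a loss in the running time. We also ask whether the factor $2^{\Oh(r^2)}$ in Corollary~\ref{cor:main} can be lowered to $2^{\Oh(r)}$. Finally, Lemma~\ref{lem:group} relies on unit lengths, whereas the algorithm of~\cite{Duc22} also handles vertex weights. Can the expression be dispensed with for vertex-weighted graphs?

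\begin{thebibliography}{99}\small
\bibitem{AVW16} A.~Abboud, V.~Vassilevska Williams, and J.~Wang. Approximation and fixed parameter subquadratic algorithms for radius and diameter in sparse graphs. {\it SODA}, 2016.
\bibitem{BMT24} M.~Bannach, F.~A. Marwitz, and T.~Tantau. Faster graph algorithms through DAG compression. {\it STACS}, 2024.
\bibitem{BDP26} \'E.~Bonnet, J.~Duron, M.~Pilipczuk, M.~Soko\l owski, and S.~Toru\'nczyk. Time-optimal APSP and matrix multiplication in classes of linear neighborhood complexity. arXiv:2608.25212, 2026.
\bibitem{BHM20} K.~Bringmann, T.~Husfeldt, and M.~Magnusson. Multivariate analysis of orthogonal range searching and graph distances. {\it Algorithmica}, 82, 2020.
\bibitem{BTV11} B.-M. Bui-Xuan, J.~A. Telle, and M.~Vatshelle. Boolean-width of graphs. {\it Theoret. Comput. Sci.}, 412, 2011.
\bibitem{CK09} S.~Cabello and C.~Knauer. Algorithms for graphs of bounded treewidth via orthogonal range searching. {\it Comput. Geom.}, 42, 2009.
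\bibitem{Coh97} E.~Cohen. Size-estimation framework with applications to transitive closure and reachability. {\it J. Comput. Syst. Sci.}, 55, 1997.
\bibitem{CDP19} D.~Coudert, G.~Ducoffe, and A.~Popa. Fully polynomial FPT algorithms for some classes of bounded clique-width graphs. {\it ACM Trans. Algorithms}, 15, 2019.
\bibitem{Duc20} G.~Ducoffe. Optimal diameter computation within bounded clique-width graphs. arXiv:2011.08448, 2020.
\bibitem{Duc22} G.~Ducoffe. Optimal centrality computations within bounded clique-width graphs. {\it IPEC}, 2021, and {\it Algorithmica}, 84, 2022.
\bibitem{DKP17} D.~Durfee, R.~Kyng, J.~Peebles, A.~B. Rao, and S.~Sachdeva. Sampling random spanning trees faster than matrix multiplication. {\it STOC}, 2017.
\bibitem{Epp94} D.~Eppstein. Offline algorithms for dynamic minimum spanning tree problems. {\it J. Algorithms}, 17, 1994.
\bibitem{FM06} U.~Feige and M.~Mahdian. Finding small balanced separators. {\it STOC}, 2006.
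\bibitem{Fis26} N.~Fischer. The Hyperclique Hypothesis is false. arXiv:2611.03880, 2026.
\bibitem{FK22} F.~V. Fomin and T.~Korhonen. Fast FPT-approximation of branchwidth. {\it STOC}, 2022.
\bibitem{Hac99} W.~Hackbusch. A sparse matrix arithmetic based on ${\cal H}$-matrices. Part I. {\it Computing}, 62, 1999.
\bibitem{KPPS25} K.~Kluk, M.~Pilipczuk, M.~Pilipczuk, and G.~Stamoulis. Faster diameter computation in graphs of bounded Euler genus. arXiv:2502.07501, 2025.
\bibitem{KS24} T.~Korhonen and M.~Soko\l owski. Almost-linear time parameterized algorithm for rankwidth via dynamic rankwidth. {\it STOC}, 2024. arXiv:2402.12364.
\bibitem{LP19} J.~Li and M.~Parter. Planar diameter via metric compression. {\it STOC}, 2019.
\bibitem{LLY11} L.~Lin, J.~Lu, and L.~Ying. Fast construction of hierarchical matrix representation from matrix--vector multiplication. {\it J. Comput. Phys.}, 230, 2011.
\bibitem{Mur00} K.~Murota. {\it Matrices and Matroids for Systems Analysis}. Springer, 2000.
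\bibitem{Oum08} S.~Oum. Approximating rank-width and clique-width quickly. {\it ACM Trans. Algorithms}, 5, 2008.
\bibitem{OS06} S.~Oum and P.~Seymour. Approximating clique-width and branch-width. {\it J. Combin. Theory Ser. B}, 96, 2006.
\bibitem{Pos09} A.~Postnikov. Permutohedra, associahedra, and beyond. {\it Int. Math. Res. Not.}, 2009.
\bibitem{Ree92} B.~Reed. Finding approximate separators and computing tree width quickly. {\it STOC}, 1992.
\end{thebibliography}

\end{document}
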